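\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\f}{\mathfrak f}
\newcommand{\p}{\mathfrak p}
\newcommand{\la}{\mathfrak a}
\newcommand{\lb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sch}{\mathbb S}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\Sp}{\mathrm{sp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\lay}{\overline{\mathrm{soc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

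\begin{document}

\title[Tensor modules over non-diagonal Lie algebras]{Tensor modules and branching laws for non-diagonal locally simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any non-diagonal locally simple complex Lie algebra. We prove that the tensor powers of the adjoint module have finite length, and that all their submodules and homomorphisms come from the bracket and the invariant forms. The simple subquotients are indexed by partitions, and their injective hulls are the Schur functors of $\g$. We give closed formulas for the socle filtrations and the Ext groups. The resulting category is Koszul and depends only on the degrees of the basic invariant polynomials of $\g$. We also determine the socle filtration of every simple tensor module over $\g^\Gamma$, where $\Gamma$ is any finite group of automorphisms preserving an exhaustion of $\g$ by simple subalgebras.
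\end{abstract}

\maketitle

\section{Introduction}

The branching problem for a subalgebra $\kk\subset\g$ asks what a simple $\g$-module looks like over $\kk$. For direct limits of finite-dimensional Lie algebras complete reducibility fails, and the answer takes the form of a socle filtration. To give such an answer one first needs a class of modules whose structure is understood. For $\Sl(\infty)$, $\so(\infty)$ and $\Sp(\infty)$ these are the tensor modules. Penkov and Styrkas \cite{PSt} found the simple ones and the socle filtrations of tensor powers. Dan-Cohen, Penkov and Serganova \cite{DPS} proved that the category is Koszul (see also \cite{SS}), and Hristova \cite{Hr} obtained branching laws. In \cite{PSe2} the category was transferred to dense subalgebras of Mackey Lie algebras. All this work starts from a natural module.

Here we consider the non-diagonal locally simple Lie algebras, for instance the union of the chain
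\begin{equation}\label{eqExample}
\Sl(V)\subset\Sl(S^2V)\subset\Sl(S^2S^2V)\subset\cdots .
\end{equation}
Unlike the diagonal ones \cite{BZ}, they are not classified. The natural modules of the terms need not form a direct system, and no non-trivial integrable module has an integrable dual \cite[Proposition 4.3]{PSe1}. We show that each of these Lie algebras nevertheless has a full theory of tensor modules, in which the adjoint module takes the place of the natural one. The answer is almost independent of $\g$. For example, $\g\otimes\g$ always has length four. The reason is that matrix multiplication, which produces further summands in finite rank, does not survive in a non-diagonal limit.

The proof combines classical invariant theory, in the style of Procesi \cite{Pr}, with the theorem of Penkov and Petukhov \cite{PP} on ideals of $U(\g)$. The answer involves free Lie algebras and their universal invariant forms, which go back to Drinfeld and are studied in \cite{K,BFPRW}. If the invariant forms are left out, our homomorphisms form the PROP of the Lie operad. Its modules and their Ext groups are known from the theory of functors on free groups \cite{Po,Ve}.

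Section \ref{secPrelim} collects facts on free Lie algebras and finite-dimensional invariants. The central result is Theorem \ref{thmMain}, which describes all submodules and homomorphisms of tensor powers of $\g$, over $\g$ and over the fixed subalgebras $\g^\Gamma$. In Section \ref{secLaws} we deduce the simple and injective modules (Theorem \ref{thmSimple}), the socle filtrations and Koszulity (Theorem \ref{thmKoszul}), the classification of the categories that arise (Theorem \ref{thmClass}), and the branching law for $\g^\Gamma\subset\g$ (Theorem \ref{thmBranch}). Other embeddings are not treated. The Appendix tabulates the answers in low degrees.

\section{Preliminaries}\label{secPrelim}

\subsection{Locally simple Lie algebras}
We work over $\CC$. A Lie algebra $\g$ is \emph{locally simple} if it is the union of a strictly increasing chain of finite-dimensional simple Lie algebras $\g_j$. We pass to subsequences freely. Thus we assume that $\g_j$ is $\Sl(V_j)$, $\so(V_j)$ or $\Sp(V_j)$, of the same type for all $j$, with $\dim V_j>8$. The inclusion $\g_j\subset\g_{j+1}$ is \emph{diagonal} if $V_{j+1}$ is a sum of copies of $V_j$, $V_j^*$ and $\CC$. The Lie algebra $\g$ is \emph{diagonal} if all but finitely many of the inclusions are diagonal. This does not depend on the chain (\cite{BZ}; see also the proof of \cite[Proposition 4.3]{PSe1}).

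\begin{thm}[\cite{PP}]\label{thmPP}
If $\g$ is locally simple and non-diagonal, then the augmentation ideal is the only non-zero proper two-sided ideal of $U(\g)$.
\end{thm}

From now on $\g$ is non-diagonal, except in Corollary \ref{corDiag}. Let $\Gamma$ be a finite group of automorphisms of $\g$ which preserves every $\g_j$. We may assume that it acts faithfully on each $\g_j$. Put $\kk=\g^\Gamma$ and $\kk_j=\g_j^\Gamma$. The subalgebra $\kk_j$ is reductive in $\g_j$. The case $\Gamma=1$, $\kk=\g$ is included throughout.

\begin{df}
A tensor $\kk$-module is a $\kk$-subquotient of a finite direct sum of modules $\g^{\otimes n}$, $n\ge0$. For $\Gamma=1$ the category of tensor modules is denoted by $\TT(\g)$.
\end{df}

If $M$ is such a finite sum, $M_j$ denotes the corresponding sum of tensor powers of $\g_j$. We write $\soc^{(r)}N$ for the socle filtration of $N$, with $\soc^{(0)}N=0$, and $\lay^{(r+1)}N=\soc^{(r+1)}N/\soc^{(r)}N$ for its layers. For a simple module $L$ put
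\[
[N:L]_q=\sum_{r\ge0}[\lay^{(r+1)}N:L]\,q^r .
\]
We often use the Mittag-Leffler property of an inverse sequence of finite-dimensional spaces $Y_j$:
\begin{equation}\tag{ML}
\text{for }j\gg i\text{ the spaces }Y_j\text{ and }\varprojlim Y_\bullet\text{ have the same image in }Y_i .
\end{equation}
Inverse limits of such sequences are exact.

\subsection{Free Lie algebras and invariant forms}
Let $\Sch_\lambda$ be the Schur functor of a partition $\lambda$. For a Lie algebra $\la$ let $F_d(\la)=S^d\la/(\la\cdot S^d\la)$. Its dual is the space of invariant symmetric $d$-linear forms on $\la$, which we identify with invariant polynomials of degree $d$.

\begin{lemma}\label{lemForms}
\begin{itemize}
\item[(i)] Let $\la$ be free, let $d\ge1$, and put $Q^d_p(\la)=\Sch_{(d,1^p)}\la$. There is a natural exact sequence
\[
\cdots\to Q^d_1(\la)\to Q^d_0(\la)\to F_d(\la)\to0
\]
in which each map $Q^d_{p+1}\to Q^d_p$ applies one bracket.
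\item[(ii)] Let $\gamma$ be an automorphism of finite order of any Lie algebra $\la$. Then symmetrization induces an isomorphism
\[
\bigoplus_{d\ge0}F_d(\la^\gamma)\cong U(\la)/\mathrm{span}\{xu-u\gamma(x)\mid x\in\la,\ u\in U(\la)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i): Let $K^d_p=\Lambda^p\la\otimes S^d\la$ be the Chevalley--Eilenberg complex. The de Rham differential $K^{d+1}_{p-1}\to K^d_p$ anticommutes with the Chevalley--Eilenberg differential \cite{K} and is exact in positive total degree. Its cokernel is $Q^d_p$, where $Q^0_\bullet$ means $\CC$ in degree $0$. This gives exact sequences of complexes
\[
0\to Q^{d+1}_{\bullet-1}\to K^d_\bullet\to Q^d_\bullet\to0,
\]
and hence exact sequences $H_{p+2}(Q^d)\to H_p(Q^{d+1})\to H_{p+1}(\la,S^d\la)$. A free Lie algebra has no homology above degree one. By induction on $d$ we get $H_p(Q^d)=0$ for $p\ge1$. Finally $H_0(Q^d)=H_0(K^d)=F_d(\la)$.

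Part (ii): The formula $x*u=xu-u\gamma(x)$ makes $U(\la)$ an $\la$-module. For $\lb=\la^\gamma$ it contains the adjoint $\lb$-module $U(\lb)$. Consider the induced map $U(\la)\otimes_{U(\lb)}U(\lb)\to U(\la)$. With $\mathfrak m=(1-\gamma)\la$, its associated graded map $S(\mathfrak m)\otimes S(\lb)\to S(\la)$ is given by $1-\gamma$ on $\mathfrak m$ and the identity on $\lb$. So it is bijective. Now take $\la$-coinvariants.
\end{proof}

Below, $X$ is a variable finite-dimensional space and $\f=\f(X)$ is the free Lie algebra on $\CC\Gamma\otimes X$. A linear map $X\to\g$ extends uniquely to a $\Gamma$-equivariant homomorphism $\f\to\g$. All spaces built from $\f$ are graded by degree in $X$, and their graded pieces are polynomial functors of $X$. The \emph{multilinear part} in degree $n$ is the subspace of multidegree $(1,\dots,1)$ for $X=\CC^n$. It determines the piece of degree $n$.

\subsection{Some finite-dimensional invariant theory}
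In types $\so$ and $\Sp$ let $W_j=V_j$, with its form, and let $Z=\{\pm1\}$. In type $\Sl$ let $W_j=V_j\oplus V_j^*$, with its symmetric form, and let $Z$ consist of the operators $(z,z^{-1})$ with $z^{3|\Gamma|}=1$. Write $x^t$ for the adjoint of $x\in\End W_j$. The operators which commute with $Z$ and satisfy $x^t=-x$ form a Lie algebra $\hat\g_j$. It equals $\mathrm{gl}(V_j)$ in type $\Sl$ and $\g_j$ otherwise.

The action of $\Gamma$ on $\g_j$ comes from a finite group $\tilde\Gamma$ of isometries of $W_j$ with $\tilde\Gamma/Z=\Gamma$. This is clear in types $\so$ and $\Sp$. In type $\Sl$ the isometries inducing elements of $\Gamma$ form an extension of $\Gamma$ by $\CC^*$. Its class is killed by $|\Gamma|$, so it comes from $H^2(\Gamma,Z)$. After passing to a subsequence, the extension $\tilde\Gamma$ is independent of $j$. We write $\tilde\gamma$ for a lift of $\gamma\in\Gamma$.

Let $A$ be the quotient of $\CC\tilde\Gamma$ by the ideal generated by the kernel of $\CC Z\to\End W_j$. Then $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$, where $A_\gamma=A_1\tilde\gamma$ and $A_1$ is $\CC$ or $\CC\times\CC$. If $\Gamma$ acts on a Lie algebra $\la$, let $U(\la)\#A$ be the algebra $U(\la)\otimes A$ with the rule $\tilde\gamma u=\gamma(u)\tilde\gamma$. The algebra $U(\g_j)\#A$ acts on $W_j$.

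Identify $\End W_j$ with $W_j\otimes W_j$. Let $\Omega\subset\End W_j$ be a subspace and $\delta$ a perfect matching of $\{1,\dots,2m\}$. Placing a copy of $\Omega$ on each pair $a<b$ of $\delta$ gives a subspace $\Omega^\delta\cong\Omega^{\otimes m}$ of $W_j^{\otimes2m}$.

\begin{lemma}\label{lemMatch}
If all non-zero elements of $\Omega$ have rank greater than $8m(\dim\Omega)^2$, then the sum of the spaces $\Omega^\delta$ is direct.
\end{lemma}

\begin{proof}
View $\Omega$ as a space of bilinear forms on $W_j^*$. We choose subspaces $Y_1,\dots,Y_m\subset W_j^*$ of dimension at most $2\dim\Omega$, orthogonal to each other on both sides for all forms in $\Omega$, such that $\Omega$ restricts injectively to each $Y_s$. This can be done successively. The common orthogonal of the earlier subspaces has codimension at most $4m(\dim\Omega)^2$, so no non-zero form in $\Omega$ vanishes on it.

Given $\delta$, restrict both arguments of its $s$-th pair to $Y_s$. This restriction is injective on $\Omega^\delta$ and kills $\Omega^{\delta'}$ for $\delta'\ne\delta$.
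\end{proof}

Put $B=U(\f)\#A$, with the anti-involution given by $l^t=-l$ for $l\in\f$ and $\tilde\gamma^t=\tilde\gamma^{-1}$. Every linear map $X\to\g_j$ induces a homomorphism $B\to\End W_j$ compatible with $t$. Let $P^0$ be the quotient of the positive degree part of $B$ by commutators, by the elements $b-b^t$, and by $XA_1$. Taking traces sends $P^0$ to polynomial functions on $\Hom(X,\g_j)$.

\begin{prop}\label{propFFT}
Suppose that all non-zero elements of $A$ have sufficiently large rank on $W_j$, in terms of $n$, $m$ and $|\Gamma|$. Then in degrees at most $n$ the natural map
\[
S(P^0)\otimes\bigoplus_\delta B^{\otimes m}\to\{\kk_j\text{-equivariant polynomial maps }\Hom(X,\g_j)\to W_j^{\otimes2m}\}
\]
is bijective. Here $\delta$ runs over the perfect matchings of $\{1,\dots,2m\}$.
\end{prop}

\begin{proof}
It is enough to treat multilinear parts, say in degree $n$. Write $W_j=\bigoplus\pi\otimes M_\pi$, where $\pi$ runs over the simple $A$-modules. By hypothesis all $M_\pi$ have large dimension. Let $K$ be the centralizer of $\tilde\Gamma$ in the isometry group of $W_j$. It has a factor $GL(M_\pi)$ for each pair $\pi\not\cong\pi^*$, and a factor $O(M_\pi)$ or $Sp(M_\pi)$ for each self-dual $\pi$. Thus $\End_KW_j=A$. The algebra $\kk_j$ lies between $\mathrm{Lie}\,K=\hat\g_j^\Gamma$ and its derived algebra. Determinants do not occur in tensor degrees below $\min\dim M_\pi$, so $\kk_j$ and $K$ have the same invariants in $W_j^{\otimes2(n+m)}$. By the first fundamental theorem and Lemma \ref{lemMatch}, these invariants are the direct sum of the spaces $A^{\delta'}$ over all matchings $\delta'$ of $2(n+m)$ points.

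Regard the invariants as multilinear maps $(\End W_j)^n\to W_j^{\otimes2m}$. Following the edges of a matching, we read off some closed words and $m$ open words. Their letters are elements of $A$ alternating with $x_a$ or $x_a^t$, and each index $a$ occurs once. Closed words contribute their traces and are defined up to rotation and transposition. Since the sum above is direct, there are no other relations.

The space $\hat\g_j$ is the fixed space of the finite group generated by $x\mapsto-x^t$ and conjugation by $Z$. Restricting each argument to $\hat\g_j$ therefore amounts to taking coinvariants. This imposes exactly the relations $x_a^t=-x_a$ and $zx_a=x_az$ for $z\in Z$, which turn the words into elements of $B$. In type $\Sl$, restricting further to $\g_j$ kills exactly the multiples of the forms $\tr_{V_j}x_a$. These forms span the image of $XA_1$. In the other types that image is already zero.
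\end{proof}

For a cyclic subgroup $C\subset\Gamma$ and $d\ge1$, let $J^j_{C,d}$ be the space of $\g_j^C$-invariant polynomials of degree $d$ on $\g_j^C$. Let $E^j_{C,d}$ be its quotient by products of invariants of lower degree and by restrictions of elements of $J^j_{C',d}$ for $C'\subsetneq C$. For $f\in J^j_{C,d}$ and $l_1,\dots,l_d\in\f^C$, the expression $f(l_1,\dots,l_d)$ is a $\kk_j$-invariant function on $\Hom(X,\g_j)$. We call it an \emph{evaluation} of $f$.

\begin{coro}\label{corTraces}
Under the hypothesis of Proposition \ref{propFFT}, in degrees at most $n$,
\[
P^0\cong\Big(\bigoplus_{C,d}E^j_{C,d}\otimes F_d(\f^C)\Big)_\Gamma .
\]
The isomorphism is given by evaluating the representatives $\tr(ax^d)$ of $E^j_{C,d}$, where $a\in\bigoplus_{\langle\gamma\rangle=C}A_\gamma$.
\end{coro}

\begin{proof}
The commutators of $B$ are spanned by $[\f,B]$ and the elements $\tilde\gamma b\tilde\gamma^{-1}-b$. By Lemma \ref{lemForms}(ii), the positive degree part of $B/[\f,B]$ is $\bigoplus_{\gamma,\,d\ge1}F_d(\f^\gamma)\otimes A_\gamma$. On it $t$ acts by $u\otimes a\mapsto(-1)^du\otimes a^t$. This gives the formula with $E^j_{C,d}$ replaced by the following space $E^0_{C,d}$. It is the quotient of $\bigoplus_{\langle\gamma\rangle=C}A_\gamma$ by conjugation under the preimage $\tilde C\subset\tilde\Gamma$ of $C$ and by the relation $a=(-1)^da^t$, except that $E^0_{1,1}=0$.

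Now repeat the proof of Proposition \ref{propFFT} for $m=0$, with both $\tilde\Gamma$ and $Z$ replaced by $\tilde C$. It shows that in degrees at most $n$ the invariant polynomials on $\g_j^C$ are freely generated by the spaces of traces $\tr(ax^d)$, $a\in\bigoplus_{\gamma\in C}A_\gamma$. Here $a$ is taken modulo the same relations, and $A_1$ is omitted for $d=1$. Modulo products, the terms in which $\gamma$ does not generate $C$ span the restrictions from smaller subgroups. Hence $E^0_{C,d}\cong E^j_{C,d}$.
\end{proof}

\section{Submodules and homomorphisms of tensor powers}

This section is devoted to Theorem \ref{thmMain}. We first introduce the objects in its statement.

Let $R_j=R_j(X)$ be the algebra of $\kk_j$-invariant polynomials on $\Hom(X,\g_j)$. The degreewise inverse limit $R$ is the algebra of $\kk$-invariant polynomials on $\Hom(X,\g)$.

\begin{df}
An operation $\g^{\otimes n}\to\g^{\otimes m}$ is the $\kk$-homomorphism defined by a multilinear element of degree $n$ in $R\otimes\f^{\otimes m}$. An operation between finite sums of tensor powers is a matrix of such maps.
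\end{df}

Thus an operation is a sum of maps which apply an invariant form to some of the arguments, and arrange $\Gamma$-translates of the others into $m$ Lie words.

Put $J_{C,d}=\varprojlim J^j_{C,d}$ and $E_{C,d}=\varprojlim E^j_{C,d}$, the limits being taken along restriction. The spaces $E^j_{C,d}$ have bounded dimension. So $E_{C,d}$ is finite dimensional and embeds in $E^j_{C,d}$ for large $j$. We fix a $\Gamma$-equivariant family of sections $s:E_{C,d}\to J_{C,d}$ and call their values \emph{basic forms}. Evaluation of basic forms defines a map to $R$ from
\[
P=\Big(\bigoplus_{C,d}E_{C,d}\otimes F_d(\f^C)\Big)_\Gamma .
\]

\begin{thm}\label{thmMain}
Let $M$ be a finite direct sum of tensor powers of $\g$, and let $N\subset M$ be a $\kk$-submodule.
\begin{itemize}
\item[(i)] $M$ has finite length over $\kk$.
\item[(ii)] Every $\kk$-homomorphism $N\to\g^{\otimes m}$ is the restriction of an operation.
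\item[(iii)] $N$ is the kernel of an operation.
\item[(iv)] $\Hom_\kk(\g^{\otimes n},\g^{\otimes m})$ is isomorphic to the multilinear part of $S(P)\otimes\f^{\otimes m}$ in degree $n$.
\end{itemize}
\end{thm}

The proof needs two propositions. The first is the only place where it uses that $\g$ is non-diagonal.

\begin{prop}\label{propRank}
Let $\Omega\subset U(\g)\#A$ be a finite-dimensional subspace and let $c>0$. For all large $j$, every non-zero element of $\Omega$ has rank greater than $c$ on $W_j$.
\end{prop}

\begin{proof}
Suppose this fails for an infinite set of indices $j$, and take a non-principal ultrafilter containing that set. Let $\KK$ be the ultrapower of $\CC$, let $\mathcal E$ be the ultraproduct of the algebras $\End W_j$, and let $U=U(\g)\otimes\KK$. We have a homomorphism of $\KK$-algebras $\rho:U\#A\to\mathcal E$. The classes of sequences of bounded rank form an ideal of $\mathcal E$. Let $I$ be its preimage. The offending elements of $\Omega$ define a non-zero element of $\Omega\otimes\KK$ lying in $I$, so $I\ne0$.

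The Lie algebra $\g$ is defined over a countable subfield of $\CC$. Over this subfield $\KK\cong\CC$, since both are algebraically closed of transcendence degree $2^{\aleph_0}$. Hence Theorem \ref{thmPP} holds for $U$.

Let $e$ be a primitive idempotent of $A_1$, so that $eW_j$ is $V_j$ or $V_j^*$. We claim that $I\cap Ue=0$. Otherwise the ideal $\{u\in U\mid ue\in I\}$ contains $\g$, and in particular a nilpotent element $x\ne0$ of $\g_1$. Along the ultrafilter, $x$ acts on $eW_j$ as a nilpotent operator of bounded rank. So $\rho(x^ke)=0$ for some $k$, while $\rho(xe)\ne0$. The ideal $\{u\mid\rho(ue)=0\}$ then contradicts Theorem \ref{thmPP}.

There are primitive idempotents $e,e'$ of $A_1$ with $eIe'\ne0$. They are conjugate under $\tilde\Gamma$, so $eIe\ne0$. Choose a non-zero element $z=\sum u_\gamma\tilde\gamma e$ of $eIe$ with as few terms as possible, where $\gamma$ runs over the stabilizer of $e$. We may assume $u_1\ne0$. For $x\in\g\cup\{1\}$ the element $u_1xz-zxu_1$ has fewer terms, so it vanishes:
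\[
u_1xu_\gamma=u_\gamma\gamma(xu_1).
\]
Let $\sigma$ be the symbol of $u_1$ in the commutative domain $\mathrm{gr}\,U$. If $u_\gamma\ne0$, we obtain $x\sigma=\gamma(x)\gamma(\sigma)$. The choice $x=1$ gives $\gamma(\sigma)=\sigma$. Then $\gamma(x)=x$ for all $x\in\g$, so $\gamma=1$. Thus $z\in I\cap Ue$, a contradiction.
\end{proof}

In particular, Proposition \ref{propFFT} and Corollary \ref{corTraces} apply for all large $j$.

\begin{prop}\label{propInv}
The map $S(P)\to R$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $n$ and work in degrees at most $n$. For large $j$ consider the composite $S(P)\to R_j=S(P^0)$. The restriction of a basic form $s(v)$, $v\in E_{C,d}$, to $\g_j^C$ is a sum of three terms: the trace representing the image of $v$ in $E^j_{C,d}$, traces belonging to proper subgroups of $C$, and products. Evaluations of products lie in $S^{\ge2}(P^0)$. So the linear part $P\to P^0$ is triangular with respect to $|C|$. By Corollary \ref{corTraces} its diagonal blocks are induced by the injections $E_{C,d}\to E^j_{C,d}$. Therefore the linear part is injective. Filtering by symmetric degree, we see that $S(P)\to R_j$ is injective.

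For surjectivity, order the pairs $\alpha=(d,|C|)$ with $d\le n$ lexicographically. Let $R_j^{\le\alpha}$ be the subalgebra generated by the image of $S(P)$ and the evaluations of all $J^j_{C,d}$ with $(d,|C|)\le\alpha$. Define $R_j^{<\alpha}$ likewise. For the largest $\alpha$ and large $j$ we have $R_j^{\le\alpha}=R_j$. For the smallest $\alpha$, the algebra $R_j^{<\alpha}$ is the image of $S(P)$.

Let $j'\gg j$. By (ML), every element of $J^{j'}_{C,d}$ has the same image in $E^j_{C,d}$ as some basic form. So restriction maps $R_{j'}^{\le\alpha}$ into $R_j^{<\alpha}$. Applying this once for each $\alpha$, we find that the restriction of any $f\in R$ to any level $j$ comes from $S(P)$. By injectivity its preimage is independent of $j$ for large $j$. Hence $f$ comes from $S(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{propFFT}, $\dim\End_{\kk_j}M_j$ is bounded. The modules $M_j$ are semisimple, so their lengths are bounded. A finite strictly increasing chain of submodules of $M$ stays strict after intersection with $M_j$ for large $j$. This proves (i).

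Let $n\ge1$ bound the tensor degrees in $M$, and fix $i$ and $m$. Put
\[
Y=\bigoplus_\delta\big(U_{\le n}(\g)\otimes A\big)^{\otimes m},
\]
where $\kk$ acts trivially on $A$, and define $Y_i$ in the same way from $\g_i$. Symmetrization makes $Y$ a direct summand of a finite sum of tensor powers. By Proposition \ref{propRank} and Lemma \ref{lemMatch}, the natural map $\iota:Y_i\to W_j^{\otimes2m}$ is injective for $j\gg i$. We claim:
\begin{itemize}
\item[$(*)$] For $j\gg i$ and every $\kk_j$-homomorphism $T:M_j\to\g_j^{\otimes m}\subset W_j^{\otimes2m}$, there is an operation $\Theta:M\to Y$ with $T=\iota\Theta$ on $M_i$.
\end{itemize}
Indeed, by Proposition \ref{propFFT} each component of $T$ is given by a multilinear element of $R_j\otimes\bigoplus_\delta B^{\otimes m}$. By (ML), its coefficients in $R_j$ can be replaced by elements of $R$ without changing its values on $M_i$. Since $B=\bigoplus_rS^r(\f)\otimes A$ by symmetrization, the resulting element defines an operation into $Y$.

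By (i), $N$ has finitely many generators $v_a$. Put $N_j=\sum U(\kk_j)v_a$. Given $\psi:N\to\g^{\otimes m}$, choose $i$ with $v_a\in M_i$ and $\psi(v_a)\in\g_i^{\otimes m}$ for all $a$. For $j\gg i$ extend $\psi|_{N_j}$ to $T:M_j\to\g_j^{\otimes m}$ by semisimplicity, and take $\Theta$ from $(*)$. The term of $Y$ with $\delta=\{1,2\}\{3,4\}\cdots$ has the direct summand $(\g\otimes1)^{\otimes m}=\g^{\otimes m}$. On $\g_i^{\otimes m}$ the map $\iota$ is the usual inclusion. Since $\iota$ is injective, $\Theta(v_a)$ lies in this summand and equals $\psi(v_a)$. The projection of $\Theta$ to this summand proves (ii).

Finally let $y\in M\setminus N$, and choose $i$ with $y,v_a\in M_i$. For $j\gg i$ there is a $\kk_j$-endomorphism of $M_j$ with kernel $N_j$. One of its components $T:M_j\to\g_j^{\otimes m}$ kills all $v_a$ but not $y$. By $(*)$ and the injectivity of $\iota$, some operation kills $N$ but not $y$. So $N$ is an intersection of kernels of operations, and by (i) finitely many suffice. This proves (iii).

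The map in (iv) is surjective by (ii) and Proposition \ref{propInv}. It is injective by Proposition \ref{propFFT}, because $\f\subset B$ and because $S(P)$ embeds in $S(P^0)$ in degrees at most $n$ for large $j$.
\end{proof}

\section{Socle filtrations and branching laws}\label{secLaws}

\subsection{Simple and injective modules}
Give the degree $n$ part of $\f$ the \emph{weight} $n-1$, and the degree $n$ part of $E_{C,d}\otimes F_d(\f^C)$ the weight $n-d+1$. By Theorem \ref{thmMain}(iv) this grades the operations. The weight counts the brackets and the basic forms used, so it has the following properties.
\begin{itemize}
\item Weights add under composition. An operation of weight $r\ge1$ is a sum of composites of $r$ operations of weight one.
\item Operations $\g^{\otimes n}\to\g^{\otimes m}$ vanish for $m>n$ and have positive weights for $m<n$.
\item $\End_\kk(\g^{\otimes m})$ is the group algebra of $\Gamma^m\rtimes\mathfrak S_m$ and has weight zero.
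\end{itemize}
We write $\ch_q$ for the character of a polynomial functor, with $q$ recording the weight.

For a $\Gamma$-module $V$ and an irreducible representation $\pi$ of $\Gamma$, put $V_\pi=\Hom_\Gamma(\pi,V)$. A \emph{multipartition} $\bmu$ assigns a partition $\bmu(\pi)$ to each $\pi$. Put $\Sch_\bmu V=\bigotimes_\pi\Sch_{\bmu(\pi)}(V_\pi)$.

\begin{thm}\label{thmSimple}
\begin{itemize}
\item[(i)] The modules $\Sch_\bmu\g$ are the indecomposable injective objects in the category of tensor $\kk$-modules. Their socles $L_\bmu$ are the simple objects and are pairwise non-isomorphic.
\item[(ii)] For a submodule $N\subset\g^{\otimes n}$, the submodule $\soc_\kk^{(r)}N$ is the joint kernel in $N$ of the operations of weight $r$.
\item[(iii)] We have
\[
\sum_\lambda[\Sch_\lambda\g:L_\bmu]_q\,s_\lambda=\Phi_\bmu,\qquad\text{where }\Phi_\bmu=\ch_q\big(S(P)\otimes\Sch_\bmu\f\big).
\]
\end{itemize}
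\end{thm}

\begin{proof}
Part (i): By Theorem \ref{thmMain}(iii), every tensor module embeds in a finite sum of tensor powers. By Theorem \ref{thmMain}(ii), tensor powers are then injective. The images of the primitive idempotents of $\CC[\Gamma^m\rtimes\mathfrak S_m]$ are the modules $\Sch_\bmu\g$ with $|\bmu|=m$. These are therefore non-zero and pairwise non-isomorphic, and they have only scalar endomorphisms. Modules with different $m$ are non-isomorphic because there are no homomorphisms raising the degree. This proves (i).

Part (ii): Socle filtrations restrict to submodules, so let $N=\g^{\otimes n}$. Let $K_r$ be the joint kernel. The socle of $\g^{\otimes n}$ is a sum of modules $L_\bmu$ with $|\bmu|=n$. These do not occur in $\g^{\otimes m}$ for $m<n$, since $\Hom_\kk(\g^{\otimes m},\Sch_\bmu\g)=0$. So the socle lies in $K_1$. Conversely, the socle is the kernel of an operation. Its components of weight zero are endomorphisms killing the socle, and they vanish because the endomorphism algebra is semisimple. So the socle equals $K_1$.

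The operations of weight $r$ embed $\g^{\otimes n}/K_r$ in a sum of tensor powers. By the case $r=1$, the socle of $\g^{\otimes n}/K_r$ is $K_{r+1}/K_r$. This proves (ii).

Part (iii): By (ii) and injectivity, the homomorphisms $N\to\Sch_\bmu\g$ which kill $\soc_\kk^{(r)}N$ are the restrictions of the operations of weights at least $r$. Their space has dimension $[N/\soc_\kk^{(r)}N:L_\bmu]$. So whenever $\Hom_\kk(N,\Sch_\bmu\g)$ is a graded quotient of the space of operations,
\begin{equation}\label{eqMult}
[N:L_\bmu]_q=\dim_q\Hom_\kk(N,\Sch_\bmu\g),
\end{equation}
where $\dim_q$ is the graded dimension. This applies to $N=\Sch_\lambda\g$. By Theorem \ref{thmMain}(iv), the space on the right is then the multiplicity space of $\Sch_\lambda X$ in $S(P)\otimes\Sch_\bmu\f$.
\end{proof}

\subsection{Tensor modules over $\g$}\label{secG}
In this subsection $\Gamma=1$, so the simple modules $L_\lambda=\soc\,\Sch_\lambda\g$ are indexed by partitions. For large $j$ the space $E^j_{1,d}$ is spanned by $\tr_{V_j}x^d$. The transition maps are multiplication by the higher Dynkin indices of the inclusions. Put
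\[
D(\g)=\{d\mid E_{1,d}\ne0\}.
\]
By Proposition \ref{propInv} with $\dim X=1$, the invariant polynomials on $\g$ form a polynomial algebra with one generator in each degree $d\in D(\g)$. So $D(\g)$ depends only on $\g$. It contains $2$, because the ordinary Dynkin index is positive.

We use the standard symmetric functions $s_\lambda,e_n,h_n,p_n$. Square brackets denote plethysm, in which $q$ is treated as a variable. Put $H=\sum_{n\ge0}h_n$ and
\begin{align*}
\ell&=\sum_{n\ge1}\frac{q^{n-1}}n\sum_{r\mid n}\mathrm{m}(r)\,p_r^{n/r},\qquad
\varepsilon=\sum_{k\ge0}(-1)^kq^ke_{k+1},\\
\eta&=\sum_{d\in D(\g)}\sum_{k\ge0}(-1)^kq^{k+1}s_{(d,1^k)},
\end{align*}
where $\mathrm m$ is the M\"obius function. The character formula for free Lie algebras \cite{R} says that $\ell=\ch_q\f$. Lemma \ref{lemForms}(i) gives $\ch_qP=\eta[\ell]$. For $d=1$ it gives $\varepsilon[\ell]=p_1$, so $\varepsilon$ and $\ell$ are plethystic inverses.

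\begin{thm}\label{thmKoszul}
The algebra $\mathcal A=\bigoplus_{n,m}\Hom_\g(\g^{\otimes n},\g^{\otimes m})$, graded by weight, is Koszul, and $\TT(\g)$ is equivalent to the category of finite-dimensional right $\mathcal A$-modules. For every partition $\mu$,
\begin{align}
\sum_\lambda[\Sch_\lambda\g:L_\mu]_q\,s_\lambda&=\big(s_\mu H[\eta]\big)[\ell],\label{eqSoc}\\
\sum_{\lambda,r}(-q)^r\dim\Ext^r_{\TT(\g)}(L_\mu,L_\lambda)\,s_\lambda&=s_\mu[\varepsilon]\,H[-\eta].\label{eqExt}
\end{align}
\end{thm}

\begin{proof}
Formula (\ref{eqSoc}) is Theorem \ref{thmSimple}(iii).

All $\mathcal A$-modules are understood to be locally unital. The tensor modules whose constituents $L_\lambda$ satisfy $|\lambda|\le n$ have the injective cogenerator $\bigoplus_{m\le n}\g^{\otimes m}$. Hence $N\mapsto\bigoplus_m\Hom_\g(N,\g^{\otimes m})^*$ is the required equivalence. It sends tensor powers to duals of projective left modules. These are injective among all right modules, so Ext groups can be computed there.

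For a polynomial functor $G$, the multilinear parts of $S(P)\otimes G(\f)$ form a projective right $\mathcal A$-module, namely the module of operations into $G(\g)$. For $G=\Sch_\mu$ this is the projective cover of $L_\mu$, whose top is given by $\Sch_\mu X$. By Lemma \ref{lemForms}(i), $Q^1(\f)$ is a resolution of $X$, and $Q=\bigoplus_{d\in D(\g)}Q^d(\f)$ is a resolution of $P$. The cone $P\oplus Q[1]$ is therefore acyclic. By the K\"unneth formula,
\[
S\big(P\oplus Q[1]\big)\otimes\Sch_\mu\big(Q^1(\f)\big)
\]
is a resolution of $\Sch_\mu X$. Here Schur functors of complexes are formed with the sign rule.

The term of homological degree $r$ is $S(P)\otimes G_r(\f)$, where $\sum_r(-q)^r\ch G_r=s_\mu[\varepsilon]H[-\eta]$. Each term of the differential applies one bracket or one basic form. So the differential is composition with operations of weight one. We have obtained a linear, and hence minimal, projective resolution of $L_\mu$. This proves Koszulity and (\ref{eqExt}).
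\end{proof}

\begin{thm}\label{thmClass}
Let $\g$ and $\g'$ be non-diagonal locally simple Lie algebras. The linear symmetric monoidal categories $\TT(\g)$ and $\TT(\g')$ are equivalent if and only if $D(\g)=D(\g')$. Every subset $D\subset\{2,3,\dots\}$ containing $2$ occurs as $D(\g)$.
\end{thm}

\begin{proof}
By Theorem \ref{thmMain}(iv), the symmetric monoidal category of tensor powers depends only on $D(\g)$. It determines the category of injectives. From this $\TT(\g)$ is recovered by taking kernels, together with its tensor product, since $\ker f\otimes\ker f'=\ker(f\otimes1,1\otimes f')$.

Conversely, the coefficient of $q$ in (\ref{eqSoc}) shows that $\Sch_\lambda\g$ is not simple for $|\lambda|\ge2$. So $\g$ is the only simple injective object other than the unit, and an equivalence preserves the numbers $\dim\Hom_\g(\g^{\otimes n},\CC)$. Given $D(\g)\cap[2,n-1]$, the $n$-th number is larger by one if $n\in D(\g)$ than if not. Hence these numbers determine $D(\g)$.

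For the last assertion, let $V$ be a finite-dimensional $\Sl(n)$-module and let $d\le n$. Write $\tr_Vx^d$ as a polynomial in $\tr x^2,\dots,\tr x^n$, and let $c_d(V)\in\mathbb Q$ be the coefficient of $\tr x^d$. We claim that the vectors $c(V)=(c_3(V),\dots,c_n(V))$ generate $\mathbb R^{n-2}$ as a convex cone.

If not, there is an inequality $\sum_{3\le d\le e}a_dc_d(V)\ge0$, valid for all $V$, with $a_e\ne0$. View a dominant weight $\xi$ as a traceless Hermitian matrix. By the asymptotics of characters \cite{He},
\[
\lim_{k\to\infty}\frac{\tr_{V_{k\xi}}x^d}{k^d\dim V_{k\xi}}=m_d(\xi,x):=\int_{SU(n)}\big(\tr(\xi uxu^{-1})\big)^d\,du .
\]
Let $f(\xi)$ be the coefficient of $\tr x^e$ in $m_e(\xi,x)$. Then $a_ef\ge0$ on dominant weights. By homogeneity, continuity and invariance, $a_ef\ge0$ on all traceless Hermitian matrices. The Gaussian average of $m_e(\xi,x)$ over $\xi$ is a polynomial in $\tr x^2$. So $f$ has average zero, and therefore $f=0$. But the $e$-th powers of real linear forms span all polynomials of degree $e$, so the functions $m_e(\xi,\cdot)$ span all invariants of degree $e$. This contradiction proves the claim.

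Since $c$ is additive and rational, there is a module $V\supset S^2\CC^n$ such that $c(V)$ is a positive multiple of the indicator vector of $D\cap[3,n]$. The inclusion $\Sl(n)\subset\Sl(V)$ is not diagonal. Iterating this construction gives a non-diagonal $\g$ with $D(\g)=D$.
\end{proof}

\begin{coro}\label{corDiag}
A locally simple Lie algebra $\g$ is non-diagonal if and only if $S^2\g$ has length two.
\end{coro}

\begin{proof}
One direction follows from (\ref{eqSoc}). Now let all the inclusions be diagonal, and let $N_j$ be the kernel of the symmetrized product $S^2\g_j\to\End W_j$. Over $\g_j$ the modules $W_j$ and $W_{j+1}$ have the same non-trivial constituents, so $N_{j+1}\cap S^2\g_j=N_j$. The submodule $\bigcup N_j$ contains the square of a long root vector and lies in the kernel of the invariant bilinear form. It is smaller than this kernel, since there are matrices $x\in\g_j$ with $x^2\ne0$ and $\tr x^2=0$. So the length is at least three.
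\end{proof}

\subsection{Branching laws for $\g^\Gamma\subset\g$}
Let $\Gamma$ be arbitrary again, and keep $\ell$, $\varepsilon$ and $\eta$ from Section \ref{secG}. The series in Theorem \ref{thmSimple} is
\[
\Phi_\bmu=H[\tau]\prod_\pi s_{\bmu(\pi)}[\ell_\pi],
\]
where $\ell_\pi=\ch_q\f_\pi$ and $\tau=\ch_qP$. Subalgebras of free Lie algebras are free \cite{R}. So the character formula and Lemma \ref{lemForms}(i) give
\begin{align*}
\ell_\pi&=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\tr_\pi(\gamma^{-1})\sum_{n\ge1}\frac{q^{n-1}}n\sum_{r\mid n,\ \gamma^r=1}\mathrm m(r)\,(|\Gamma|\,p_r)^{n/r},\\
\tau&=\sum_{d\ge1,\ k\ge0}(-1)^kq^{k+1}\ch_q\Big(\bigoplus_CE_{C,d}\otimes\Sch_{(d,1^k)}(\f^C)\Big)_\Gamma .
\end{align*}
Thus the embedding enters only through the finite-dimensional $\Gamma$-equivariant families $E_{C,d}$.

\begin{thm}\label{thmBranch}
Every simple tensor $\g$-module $L_\lambda$ has finite length over $\kk=\g^\Gamma$. The multiplicity of $L_\bmu$ in $\lay_\kk^{(r+1)}L_\lambda$ is the coefficient of $q^rs_\lambda$ in
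\[
H\big[\tau[\varepsilon]-\eta\big]\prod_\pi s_{\bmu(\pi)}\big[\ell_\pi[\varepsilon]\big].
\]
\end{thm}

\begin{proof}
Finite length is Theorem \ref{thmMain}(i). Use the basic forms with $C=1$ to define weights over $\g$ as well. Then a $\g$-operation of weight $r$ is a $\kk$-operation of weight $r$.

Fix $\bmu$ and put $G_\lambda=\Hom_\kk(\Sch_\lambda\g,\Sch_\bmu\g)$. Let $G_\lambda^r$ be the subspace of maps which kill $\soc_\g^{(r)}\Sch_\lambda\g$. By Theorem \ref{thmSimple}(ii) over $\g$ and the injectivity of $\Sch_\bmu\g$, it is spanned by $\g$-operations of weight $r$ followed by $\kk$-operations. So it is a graded subspace. Moreover,
\[
G_\lambda^r/G_\lambda^{r+1}=\Hom_\kk\big(\lay_\g^{(r+1)}\Sch_\lambda\g,\ \Sch_\bmu\g\big).
\]
For $r=0$, formula (\ref{eqMult}) gives $\dim_qG_\lambda^0/G_\lambda^1=[L_\lambda:L_\bmu]_q$.

Let $\mathcal A_r(\lambda,\nu)$ be the weight $r$ part of $\Hom_\g(\Sch_\lambda\g,\Sch_\nu\g)$. Composition defines a graded surjection
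\[
\bigoplus_\nu\mathcal A_r(\lambda,\nu)\otimes G_\nu^0/G_\nu^1\to G_\lambda^r/G_\lambda^{r+1}.
\]
The dimension of $\mathcal A_r(\lambda,\nu)$ is the multiplicity of $L_\nu$ in $\lay_\g^{(r+1)}\Sch_\lambda\g$. So the two sides have equal dimension, and the map is an isomorphism. Summing graded dimensions over $r$ gives
\[
[\Sch_\lambda\g:L_\bmu]_q=\sum_\nu[\Sch_\lambda\g:L_\nu]_q\,[L_\nu:L_\bmu]_q .
\]
Put $b=\sum_\nu[L_\nu:L_\bmu]_q\,s_\nu$. By Theorem \ref{thmSimple}(iii) and (\ref{eqSoc}), the last identity says that $\Phi_\bmu=(bH[\eta])[\ell]$. Hence $b=H[-\eta]\,\Phi_\bmu[\varepsilon]$, which is the stated series.
\end{proof}

\section{Appendix}

The first table follows from (\ref{eqSoc}) and holds for every non-diagonal $\g$. We have $L_\emptyset=\CC$ and $L_1=\g$. The number $a$ is $1$ if $3\in D(\g)$ and $0$ otherwise.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
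\hline
\multicolumn{4}{|c|}{Socle filtrations over $\g$}\\
\hline
module & socle & second layer & third layer\\
\hline
$S^2\g$ & $L_2$ & $\CC$ & \\
$\Lambda^2\g$ & $L_{11}$ & $\g$ & \\
$S^3\g$ & $L_3$ & $\g\oplus a\CC$ & \\
$\Sch_{21}\g$ & $L_{21}$ & $L_2\oplus L_{11}\oplus\g$ & $\g$\\
$\Lambda^3\g$ & $L_{111}$ & $L_2\oplus L_{11}$ & $\CC$\\
\hline
\end{tabular}
\end{center}

For the second table let $\g$ be the union of (\ref{eqExample}), where $V$ carries a non-degenerate symmetric form, and let $\Gamma$ be generated by $x\mapsto-x^T$. Then $\g=\kk\oplus\p$ with $\kk=\bigcup\so(V_j)$. Since $c_d(S^2\CC^n)=n+2^{d-1}$, we have $D(\g)=\{2,3,\dots\}$. The generator of $\Gamma$ acts on $E_{1,d}$ by $(-1)^d$, and $E_{\Gamma,d}=0$. Write $L_{\alpha;\beta}$ for the socle of $\Sch_\alpha\kk\otimes\Sch_\beta\p$. By Theorem \ref{thmBranch}, $\soc_\kk L_\lambda\cong\bigoplus c^\lambda_{\alpha\beta}L_{\alpha;\beta}$, where $c^\lambda_{\alpha\beta}$ are the Littlewood--Richardson coefficients. The higher layers are as follows.

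\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{Branching from $\bigcup\Sl(V_j)$ to $\bigcup\so(V_j)$}\\
\hline
module & second layer & third layer\\
\hline
$L_2$ & $\p\oplus\CC$ & \\
$L_{11}$ & $\kk$ & \\
$L_3$ & $L_{\emptyset;2}\oplus L_{\emptyset;11}\oplus L_{1;1}\oplus\kk\oplus\p\oplus\CC$ & $\kk\oplus\p$\\
$L_{21}$ & $L_{2;\emptyset}\oplus L_{11;\emptyset}\oplus L_{\emptyset;2}\oplus L_{\emptyset;11}\oplus2L_{1;1}\oplus\kk\oplus\p\oplus\CC$ & $\kk\oplus\p$\\
$L_{111}$ & $L_{2;\emptyset}\oplus L_{11;\emptyset}\oplus L_{1;1}$ & \\
\hline
\end{tabular}
\end{center}

\end{document}
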